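\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Closed ideals in the analytic Besov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all closed ideals of an analytic Besov algebra
$B^s_{p,q}$ are standard if and only if $s>0$. This covers the
critical algebras $B^{1/p}_{p,1}$, $1\le p<\infty$, among them the
minimal M\"obius invariant algebra. In the one remaining algebra,
$B^0_{\infty,1}$, two outer functions with the same zeros can generate
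different closed ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ its boundary. Given
$1\le p,q\le\infty$, a real number $s$ and a positive integer $n>s$,
the analytic Besov space $B^s_{p,q}$ is the set of analytic functions
$f$ on $\D$ for which
$$r\longmapsto(1-r)^{n-s}\|f^{(n)}(r\,\cdot)\|_{L^p(\T)}$$
belongs to $L^q\big((0,1),\frac{dr}{1-r}\big)$. When $q=\infty$ we
require this function to tend to $0$ as $r\to1$, so that the
polynomials are always dense. The space does not depend on $n$. It is
an algebra exactly when
\begin{equation}\label{alg}
s>1/p,\qquad\text{or}\qquad s=1/p\ \text{ and }\ q=1 .
\end{equation}
It is then contained in the disk algebra $A(\D)$, and its closed ideals
are its closed shift-invariant subspaces. We call the algebras
$B^{1/p}_{p,1}$ \emph{critical}. At one end of the critical line is
$B^1_{1,1}=\{f: f''\in L^1(\D)\}$, the minimal M\"obius invariant space
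\cite{AFP} and the space of symbols of trace class Hankel operators
\cite{Pel2}. At the other end is $B^0_{\infty,1}$, which gives a
functional calculus for power bounded operators on Hilbert space
\cite{Pel1}. It is the only Besov algebra with $s=0$.

Assume \eqref{alg}, and let $m$ be the largest integer such that
$B^s_{p,q}\subset C^m(\overline\D)$. Thus $m$ is the largest integer
with $m\le s-1/p$ if $q=1$, and with $m<s-1/p$ if $q>1$. For a nonzero
closed ideal $\cI$, write $U_\cI$ for the largest inner function that
divides all elements of $\cI$, and put
$$E_k(\cI):=\{\zeta\in\T: f(\zeta)=\dots=f^{(k)}(\zeta)=0
\text{ for all }f\in\cI\}\qquad(0\le k\le m).$$
The ideal is called \emph{standard} if
\begin{equation}\label{standard}
\cI=\big\{f\in B^s_{p,q}: f/U_\cI\in H^\infty,\
f^{(k)}=0\text{ on }E_k(\cI)\text{ for }0\le k\le m\big\}.
\end{equation}

The model for this description is the Beurling--Rudin theorem for
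$A(\D)$ \cite{Hof}. Analogues were proved by Taylor and Williams for
$A^\infty$ \cite{TW}, by Korenblum for $B^1_{2,2}$ \cite{Kor}, and by
Matheson \cite{Mat} and Shamoyan \cite{Sha} for Lipschitz algebras,
including those of higher order. Shirokov \cite{Shi1} treated
$B^s_{p,q}$ for $1/p<s<1$, together with more general spaces of this
type; see also his book \cite{Shi2}. (The whole range $p=q=2$, $s>1/2$
is credited to him in \cite{Bou1}.) Bouya \cite{Bou1} reached the
critical smoothness for the intersection of the Dirichlet space
$B^{1/2}_{2,2}$ with a Lipschitz algebra. His theorem was extended in
\cite{BF,BA}, in particular to intersections of other Besov spaces with
Lipschitz algebras. In \cite{Bou2} he also treated Lipschitz algebras
with logarithmic moduli of continuity.

In each of these subalgebras of $A(\D)$ the functions share a modulus of
continuity. The functions of a critical Besov algebra do not, and the
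difference can matter. Building on the counterexample of Chen, Fang and
Guo to the Brown--Shields conjecture \cite{CFG}, Malman \cite{Mal}
obtained two outer functions in $B^{1/2}_{2,2}\cap A(\D)$ with the same
zeros, only one of which is cyclic in the Dirichlet space. That algebra
therefore has a nonstandard closed ideal. We decide the question for
every Besov algebra.

\begin{theo}\label{main}
Suppose that \eqref{alg} holds and that $s>0$. Then every nonzero closed
ideal of $B^s_{p,q}$ is standard.
\end{theo}

\begin{theo}\label{counter}
There are outer functions $f,g\in B^0_{\infty,1}$ with the same zeros on
$\T$ such that $f$ is not in the closed ideal generated by $g$. In
particular, this ideal is not standard.
\end{theo}

As far as we know, the question was open for every algebra on the
critical line. Above that line, Theorem~\ref{main} contains the Besov
cases of the results quoted, and it puts no restriction on the size or
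on the fractional part of $s$.

By the resolvent method, Theorem~\ref{main} will follow from an
approximation theorem.

\begin{theo}\label{approx}
Suppose that \eqref{alg} holds and that $s>0$. Let
$f\in B^s_{p,q}\setminus\{0\}$, and let $E\subset\T$ be a nonempty
closed set on which $f,f',\dots,f^{(m)}$ vanish. For every $M>0$ there
are outer functions $u_k\in B^s_{p,q}$ such that
\begin{enumerate}
\item $fu_k\to f$ in $B^s_{p,q}$ as $k\to\infty$;
\item $|u_k(\zeta)|\le C_k\dist(\zeta,E)^M$ for $\zeta\in\T$.
\end{enumerate}
\end{theo}

The proof rests on the central idea of \cite[Section~4]{Bou1}, which
refines an argument of Korenblum also used in \cite{Mat,Sha,Shi1}. If the
derivative of an outer multiplier is large at some point, then $f$ is
very small slightly further inside the disk. Hence the value of $f$ at
that point is controlled by a radial increment of $f$. In \cite{Bou1}
this step loses a logarithm, which is paid for with H\"older continuity
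and a power $f^\rho$, $\rho>1$. We measure the smallness of $f$ against a
local average of $f$ itself. The resulting inequality can be absorbed in
its own left side, so no logarithm is lost and no modulus of continuity
is needed. Our multipliers are outer functions of the distance to $E$, of
the kind introduced by Carleson \cite{Car}. The proof of
Theorem~\ref{counter} passes an estimate back through nested generations
of arcs, as do \cite{CFG,Mal}; the estimate itself is particular to
$B^0_{\infty,1}$.

\section{Approximation of functions in $B^s_{p,q}$}

In Sections 2--4, $X=B^s_{p,q}$ satisfies \eqref{alg} with $s>0$, and
$n>s$ is a fixed integer. Positive constants $C,c$ may depend on the
fixed data, such as $X$, $f$, $E$ and $M$.

Except in Section~3, we use the variable $z=x+iy$, $y\ge0$, and write
$f(z)$ for $f(e^{iz})$. Thus functions are $2\pi$-periodic, subsets of
$\T$ are periodic subsets of $\R$, and derivatives are taken with respect
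to $z$. We write $\|\cdot\|_p$ for the normalized $L^p$ norm on a period,
and $\hat f(0)$ for the value of $f$ at the centre of the disk. For a
periodic measurable function $G$ on the strip $0<y\le1$, put
$$[G]:=\big\|\,y^{n-s}\|G(\cdot+iy)\|_p\,\big\|_{L^q((0,1),\,dy/y)} .$$
Let $Y$ be the space of those $G$ with $[G]<\infty$; for $q=\infty$ we
also require $y^{n-s}\|G(\cdot+iy)\|_p\to0$ as $y\to0$. The following
form of dominated convergence is immediate.
\begin{itemize}
\item[(D)] If $G\in Y$, and $w_k$ are uniformly bounded functions that
tend to $0$ uniformly on each strip $y_0\le y\le1$, $y_0>0$, then
$[w_kG]\to0$.
\end{itemize}

We use two standard descriptions of $X$; see \cite[Appendix~2]{Pel2}.
First, an analytic function $f$ on the disk is in $X$ if and only if
$f^{(n)}\in Y$, and $\|f\|_X\asymp|\hat f(0)|+[f^{(n)}]$. Second, there
are trigonometric polynomials $V_j$, $j\ge0$, bounded in $L^1$, with
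spectrum in $\{0,1\}$ for $j=0$ and in $(2^{j-1},2^{j+1})$ for $j\ge1$,
such that $f=\sum_jV_j*f$ and
\begin{equation}\label{LP}
\|f\|_X\asymp\|(e_j)\|_{\ell^q},\qquad e_j:=2^{js}\|V_j*f\|_p .
\end{equation}
Moreover $e_j\to0$ for $f\in X$, also when $q=\infty$.

Let $E$ be a nonempty closed set and put $d(z):=\dist(z,E)$. Recall that
$E$ is a \emph{Carleson set} if $\log d$ is integrable on a period. For
such a set and $z\notin E$ we define a length $t(z)$ by
\begin{equation}\label{deft}
\frac1{t(z)}:=\int_\R\log\frac{e\rho}{d(\xi)}\,\frac{d\xi}{\rho^2},
\qquad \rho=\rho(\xi,z):=|\xi-z|+d(z).
\end{equation}
Since $\rho\ge d(\xi)$, the logarithm is at least $1$. The function
$1/t$ plays the part of the function $a_\gamma$ of \cite{Bou1}. Our main
estimate, proved in Section~4, is the following.

\begin{theo}\label{key}
Let $f$ and $E$ be as in Theorem~\ref{approx}. Then $E$ is a Carleson
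set. If
$$J:=\sum_{k=0}^{n-1}|f^{(k)}|\,t^{k-n},$$
then $t^\eta J\in Y$ for $0<\eta\le1$, and $\eta\,[t^\eta J]\to0$ as
$\eta\to0$.
\end{theo}

To apply it we need two lemmas about an arbitrary Carleson set $E$.

\begin{lem}\label{scale}
Let $z,w\notin E$ be points of the closed upper half-plane.
\begin{enumerate}
\item $t(z)\le d(z)$, and $d(z)^2\le Ct(z)$ if $y\le1$.
\item $t(w)\asymp t(z)$ if $|w-z|\le d(z)/4$.
\item $t(w)\le C(t(z)+|w-z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\rho\le|\xi-x|+2d(z)$, so $1/t(z)\ge\int\rho^{-2}d\xi\ge1/d(z)$.
Let $y\le1$, so that $d(z)\le\pi+1$. As $\log d$ is periodic and locally
integrable on $\R$, the range $|\xi-x|\le1$ contributes at most
$Cd(z)^{-2}$ to \eqref{deft}, and the rest at most $C$. This gives (1).
In (2) we have $|\rho(\xi,w)-\rho(\xi,z)|\le\rho(\xi,z)/2$, so the two
integrands are comparable. If $|w-z|>d(z)/4$, then
$t(w)\le d(w)\le5|w-z|$. With (2), this gives (3).
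\end{proof}

On each component $(a,b)$ of $\R\setminus E$ put
$$\delta(x):=\frac{(x-a)(b-x)}{2(b-a)} .$$
Then $d/4\le\delta\le\min(1,d)$, and
$|(\log\delta)^{(k)}|\le C_kd^{-k}$ for $k\ge1$. Outer functions given by
their modulus are normalized to be positive at the centre of the disk.

\begin{lem}\label{deriv}
Let $\vartheta$ be a smooth real function on $\R$ with
$|\vartheta^{(k)}|\le B$ for $1\le k\le n+1$. Let $u$ be the outer
function with $\log|u|=\vartheta(\log\delta)$ on $\R$. Then
$$|(\log u)^{(k)}(z)|\le CB\,t(z)^{-k}\qquad(y>0,\ 1\le k\le n).$$
\end{lem}

\begin{proof}
We may take $B=1$. Put $D=d(z)$ and
$\varphi=\vartheta(\log\delta)-\vartheta(\log D)$. Then
$$(\log u)^{(k)}(z)=\frac{k!}{\pi i}\int_\R
\frac{\varphi(\xi)\,d\xi}{(\xi-z)^{k+1}},\qquad
|\varphi(\xi)|\le\log\frac{4\rho}{d(\xi)}+\log\frac\rho D .$$
Where $|\xi-z|\ge D/8$ we have $|\xi-z|\ge\rho/9$. The integral of the
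absolute value over this set is therefore at most
$$CD^{1-k}\big(1/t(z)+1/D\big)\le Ct(z)^{-k}.$$
If $y\ge D/8$, we are done. If $y<D/8$, it remains to integrate over
$Q=[x-D/2,x+D/2]$. On $Q$ we have $d\asymp D$, and hence
$|\varphi^{(l)}|\le CD^{-l}$ for $0\le l\le n+1$. Let $P$ be the Taylor
polynomial of degree $k$ of $\varphi$ at $x$. The remainder $\varphi-P$
contributes $O(D^{-k})$. So does $P$, as one sees by replacing $Q$ with
the lower semicircle of diameter $Q$. Finally $D^{-k}\le t(z)^{-k}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{approx}]
We may assume $M\ge2n$. For $0<\varepsilon\le1$, let $g$ and
$v_\varepsilon$ be the outer functions with
$$|g|=\delta,\qquad
|v_\varepsilon|=\Big(\frac{\delta}{\delta+\varepsilon}\Big)^M
\qquad\text{on }\R .$$
Both are bounded by $1$. For each $a\in E$ the inequality
$|g(z)|\le C|e^{iz}-e^{ia}|$ holds on $\R$, and hence in the half-plane,
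since both functions are outer. So by Lemma~\ref{scale},
\begin{equation}\label{gsize}
|g|\le Cd\le Ct^{1/2}\qquad(0<y\le1).
\end{equation}
Apply Lemma~\ref{deriv} with $\vartheta(x)=x$ and with
$\vartheta(x)=-M\log(1+\varepsilon e^{-x})$. For $0<\eta\le1$ and
$1\le k\le n$ we get
\begin{equation}\label{gder}
|(g^\eta)^{(k)}|\le C\eta\,|g|^\eta t^{-k},\qquad
|v_\varepsilon^{(k)}|\le C|v_\varepsilon|\,t^{-k},
\end{equation}
with $C$ independent of $\eta$ and $\varepsilon$. Leibniz's rule gives,
in the strip,
$$|(fg^\eta-f)^{(n)}|\le|g^\eta-1|\,|f^{(n)}|+C\eta\,t^{\eta/2}J .$$
As $\eta\to0$, $g^\eta$ tends to $1$ locally uniformly in the disk. By (D)
and Theorem~\ref{key}, $fg^\eta\in X$ and $fg^\eta\to f$ in $X$.

Now fix $\eta$. In the same way,
$$|(fg^\eta v_\varepsilon-fg^\eta)^{(n)}|\le
|v_\varepsilon-1|\,|(fg^\eta)^{(n)}|
+Ct^{\eta/2}J\sum_{k=1}^nt^k|v_\varepsilon^{(k)}| .$$
The last sum is bounded independently of $\varepsilon$. Since
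$\|\log|v_\varepsilon|\|_1\to0$, we have $v_\varepsilon\to1$ locally
uniformly in the disk as $\varepsilon\to0$. So (D) shows that
$fg^\eta v_\varepsilon\to fg^\eta$ in $X$.

The outer function $u=g^\eta v_\varepsilon$ satisfies
$|u|\le\varepsilon^{-M}|g|^M$, which gives (2). By \eqref{gsize} and
\eqref{gder}, $u^{(n)}$ is bounded in the strip, because
$|u^{(n)}|\le C|u|t^{-n}$ and $M\ge2n$. Thus $u\in X$. Choosing first
$\eta$ and then $\varepsilon$ small, we obtain the functions $u_k$.
\end{proof}

\section{The resolvent method}

In this section $z$ is the variable of the disk. The argument follows the
usual Beurling--Carleman--Domar scheme, as in \cite{TW,Bou1}. We give the
details, since conditions on derivatives are involved. We write $N^+$ for
the Smirnov class. Recall that Cauchy transforms of measures on $\T$
belong to $N^+$, and that a function of $N^+$ with bounded boundary values
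is bounded \cite{Dur}. For $g\in X$ and $\lambda\in\D$ put
$L_\lambda g=(g-g(\lambda))/(z-\lambda)$. The first lemma comes from the
boundedness of co-analytic Toeplitz operators, a property whose use in
this subject goes back to Havin \cite{Hav}.

\begin{lem}\label{smirnov}
If $g\in X$ and $\phi\in X^*$, then $\lambda\mapsto\phi(L_\lambda g)$
belongs to $N^+$.
\end{lem}

\begin{proof}
For a polynomial $P$, the function $P(L_0)g$ is the analytic projection of
$P(\bar z)g$. Comparing spectra, we find
$$V_j*(P(L_0)g)=V_j*\Big(P(\bar z)\sum_{k\ge j-1}V_k*g\Big).$$
Since $s>0$, \eqref{LP} gives $\|P(L_0)g\|_X\le C\|P\|_\infty\|g\|_X$. By
the Hahn--Banach theorem there is a measure $\mu$ on $\T$ with
$\phi(L_0^{k+1}g)=\int\zeta^kd\mu$ for $k\ge0$. As
$L_\lambda g=\sum_{k\ge0}\lambda^kL_0^{k+1}g$, we get
$\phi(L_\lambda g)=\int(1-\lambda\zeta)^{-1}d\mu(\zeta)$.
\end{proof}

Let $\cI$ be a nonzero closed ideal, $\pi:X\to X/\cI$ the quotient map, and
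$\alpha=\pi(z)$. The polynomials are dense and $\|z^k\|_X=O(k^s)$, so the
characters of $X$ are the evaluations at points of $\overline\D$. Hence the
spectrum of $\alpha$ is the set $Z(\cI)$ of common zeros of $\cI$ in
$\overline\D$.

\begin{lem}\label{member}
Let $f\in X$ with $f/U_\cI\in H^\infty$, and let $E\subset E_0(\cI)$ be a
closed set on which $f,\dots,f^{(m)}$ vanish. Suppose that
$\pi(f)(\lambda-\alpha)^{-1}$ extends analytically to a neighbourhood of
each point of $E_0(\cI)\setminus E$. Then $f\in\cI$.
\end{lem}

\begin{proof}
We may assume $f\ne0$. Let $\phi\in X^*$ annihilate $\cI$. We regard $\phi$
also as a functional on $X/\cI$ and put
$$\Phi(\lambda)=\phi\big((\lambda-\alpha)^{-1}\big),\qquad
\Psi(\lambda)=\phi\big(\pi(f)(\lambda-\alpha)^{-1}\big).$$
For $g\in X$ and $\lambda\in\D\setminus Z(\cI)$ we have
$$\pi(g)(\lambda-\alpha)^{-1}
=g(\lambda)(\lambda-\alpha)^{-1}-\pi(L_\lambda g).$$
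By Lemma~\ref{smirnov}, $g\Phi\in N^+$ for all $g\in\cI$. So $\Phi$ is of
bounded type in $\D$, and its inner denominator divides every $g\in\cI$.
Thus $U_\cI\Phi\in N^+$, and the same identity with $g=f$ shows that
$\Psi|_\D\in N^+$. Consequently $\Psi$ is analytic on $\C\setminus E$. If
$E$ is empty, then $\Psi=0$ by Liouville's theorem, and
$\phi(f)=\lim_{\lambda\to\infty}\lambda\Psi(\lambda)=0$.

Let $E$ be nonempty. The Neumann series gives
\begin{equation}\label{outside}
|\Psi(w)|\le C(|w|-1)^{-n-1}\qquad(1<|w|\le3).
\end{equation}
We claim that
\begin{equation}\label{growth}
|\Psi(\lambda)|\le C\dist(\lambda,E)^{-2n-2}
\qquad(1\le|\lambda|\le2,\ \lambda\notin E).
\end{equation}
The function $v=\log^+|\Psi|$ is subharmonic off $E$. By \eqref{outside}
and $\Psi|_\D\in N^+$, it satisfies $v(w)\le C/\big||w|-1\big|$ for
$|w|\le3$. Put $R=\dist(\lambda,E)/10$ and $\Omega=D(\lambda,3R)$, and let
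$$K=\sup_{w\in\Omega}\dist(w,\partial\Omega)\,v(w)<\infty .$$
For $w\in\Omega$ and $r=\frac12\dist(w,\partial\Omega)$, the mean value
inequality gives
$$v(w)\le\frac{(K/r)^{1/2}}{\pi r^2}\int_{D(w,r)}v^{1/2}\,dx\,dy
\le\frac{CK^{1/2}}r .$$
Hence $K\le C$, and $v\le C/R$ on $D(\lambda,2R)$. Now take the half-disk of
radius $R$ centred at $\lambda+R^2\lambda/|\lambda|$ which contains
$\lambda$ and whose diameter is orthogonal to $\lambda$. On the diameter,
$v\le C+(2n+2)\log(1/R)$ by \eqref{outside}. On the semicircle $v\le C/R$,
and its harmonic measure at $\lambda$ is $O(R)$. This proves
\eqref{growth}.

Let $u\in X$ satisfy $|u|\le C\dist(\cdot,E)^{2n+2}$ on $\T$. The dilates
$u(rz)$ converge to $u$ in $X$, and $E$ has measure zero. By Cauchy's
formula, \eqref{growth} and dominated convergence,
$$\phi(fu)=\lim_{r\to1^-}\frac1{2\pi ir}\int_\T u(\zeta)\Psi(\zeta/r)\,d\zeta
=\frac1{2\pi i}\int_\T u\Psi\,d\zeta .$$
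The last integral vanishes, because $u\Psi\in N^+$ has bounded boundary
values. Theorem~\ref{approx} now gives $\phi(f)=0$. As $\phi$ was
arbitrary, $f\in\cI$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Clearly $\cI$ is contained in the right side of \eqref{standard}. Let $f$
belong to the right side. We check the hypothesis of Lemma~\ref{member}
with $E=E_m(\cI)$. There is nothing to check if $m=0$.

Let $\zeta\in E_0(\cI)\setminus E_m(\cI)$, and let $l$ be the least index
with $\zeta\notin E_l(\cI)$. Choose $g\in\cI$ with $g^{(l)}(\zeta)\ne0$.
Then $|g(z)|\asymp|z-\zeta|^l$ near $\zeta$ in $\overline\D$, so $\zeta$ is
isolated in $Z(\cI)$. Let $e\in X/\cI$ be the corresponding Riesz
idempotent of $\alpha$, and put
$$\cI'=\{w\in X: e\,\pi(w)=0\}.$$
This is a closed ideal containing $\cI$, and $Z(\cI')=\{\zeta\}$. So
$U_{\cI'}$ has no zeros and its singular measure is carried by $\{\zeta\}$.
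It divides $g$, which decays only like a power at $\zeta$. Hence
$U_{\cI'}$ is constant.

Since $f$ vanishes to order at least $l$ at $\zeta$, there is a polynomial
$P$ such that $f-Pg$ and its first $m$ derivatives vanish at $\zeta$.
Lemma~\ref{member}, applied to $\cI'$ and $\{\zeta\}$, gives
$f-Pg\in\cI'$. Therefore $e\pi(f)=0$, and
$$\pi(f)(\lambda-\alpha)^{-1}=\pi(f)(1-e)(\lambda-\alpha)^{-1}$$
is analytic near $\zeta$. So Lemma~\ref{member} applies to $\cI$, and
$f\in\cI$.
\end{proof}

\section{Proof of Theorem \ref{key}}

We return to the half-plane and fix $f$ and $E$ as in
Theorem~\ref{approx}. Since $f\ne0$, the set $E$ has measure zero. Put
$\kappa=1-1/q$. We call a nonnegative sequence $(b_j)_{j\ge0}$ \emph{slow}
if $b_j=o(j^\kappa)$ as $j\to\infty$. If $(b_j)$ is slow, then so is
$\big(\sum_k2^{-c|j-k|}b_k\big)_j$ for every $c>0$. Moreover
\begin{equation}\label{abel}
\lim_{\eta\to0}\ \eta\,\|(2^{-\eta j}b_j)\|_{\ell^q}=0,
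\end{equation}
because $\|(2^{-\eta j}j^\kappa)\|_{\ell^q}\le C/\eta$ for $0<\eta\le1$.

We estimate $f$ first on the sets $\{d\le h\}\subset\R$, and then on the
larger sets $\{t\le h\}\subset\R$.

\subsection{The estimate on the sets $\{d\le h\}$}

\begin{lem}\label{hardy}
The sequence $r_j:=2^{js}\|f\one_{\{d\le2^{-j}\}}\|_p$ is slow.
\end{lem}

\begin{proof}
Let $P$ be a trigonometric polynomial of degree at most $N$, and let
$Q_\nu$ be non-overlapping intervals in a period. Then
\begin{equation}\label{poly}
\|(\osc_{Q_\nu}P)\|_{\ell^p}\le CN^{1/p}\|P\|_p,
\end{equation}
and the same bound holds for $(\max_{Q_\nu}|P|)$ if all $|Q_\nu|\ge1/N$.
Indeed, $\max_Q|P|$ when $|Q|\ge1/N$, and $\osc_QP$ when $|Q|\le1/N$, are at
most $N^{1/p}(\|P\|_{L^p(Q)}+N^{-1}\|P'\|_{L^p(Q)})$. It remains to use
Bernstein's inequality.

Put $h=2^{-j}$. If $F\in C^1$ vanishes on $E$, integration from a nearest
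point of $E$ gives
$\|F\one_{\{d\le h\}}\|_p\le2h\|F'\one_{\{d\le h\}}\|_p$. So it is enough to
estimate $2^{j(s-m)}\|F\one_{\{d\le h\}}\|_p$, where $F$ is the real or the
imaginary part of $f^{(m)}$. Let $\theta=s-m-1/p\in[0,1]$. By \eqref{LP},
$F=\sum_kF_k$, where $F_k$ is a real trigonometric polynomial of degree at
most $2^{k+1}$ and
$$\|F_k\|_p\le C2^{-k(\theta+1/p)}e_k .$$
Put $G=\sum_{k\le j}F_k$.

A maximal $h$-separated subset of $E$ modulo $2\pi$ divides a period into
closed intervals $Q_\nu$ of length at least $h$ with ends in $E$. Let
$$\varepsilon_\nu=\max_{Q_\nu}|F-G|,\qquad\omega_\nu=\osc_{Q_\nu}G'.$$
Since $F=0$ on $E$, we have $|G|\le\varepsilon_\nu$ at both ends of $Q_\nu$.
By the mean value theorem, $|G'|\le2\varepsilon_\nu/h+\omega_\nu$ on
$Q_\nu$. Each point of $Q_\nu\cap\{d\le h\}$ is within $2h$ of an end of
$Q_\nu$. So this set has length at most $4h$, and
$|G|\le5\varepsilon_\nu+2h\omega_\nu$ on it. Thus
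$$\|F\one_{\{d\le h\}}\|_p\le\|F-G\|_p
+Ch^{1/p}\big(\|(\varepsilon_\nu)\|_{\ell^p}+h\|(\omega_\nu)\|_{\ell^p}\big).$$
We apply the bound for maxima to $F_k$ for $k>j$, and \eqref{poly} to $F_k'$
for $k\le j$. The result is
$$r_j\le C\sum_{k>j}2^{-(k-j)\theta}e_k+C\sum_{k\le j}2^{-(j-k)(1-\theta)}e_k .$$
The first sum tends to $0$, also when $\theta=0$, since in that case $q=1$.
The second tends to $0$ if $\theta<1$. If $\theta=1$, then $q>1$, and
$\sum_{k\le j}e_k=o(j^\kappa)$ by H\"older's inequality applied to the tails
of $(e_k)$.
\end{proof}

For $0<h\le1$ define, on $\R$,
$$W_h:=|f|\max(1,h/d)^{s/2}.$$
Splitting $\{d\le2^{-j}\}$ into dyadic layers, we see that
\begin{equation}\label{rprime}
r_j':=2^{js}\|W_{2^{-j}}\one_{\{d\le2^{-j}\}}\|_p
\le C\sum_{k\ge j}2^{-(k-j)s/2}r_k .
\end{equation}
So $(r'_j)$ is slow. In particular $W_1\in L^1$. Since
$\frac s2\log^+(1/d)=\log W_1-\log|f|$ and $\log|f|\in L^1$, it follows that
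$E$ is a Carleson set. We may now use the function $t$.

\subsection{The estimate on the sets $\{t\le h\}$}

Consider the local averages
$$T_h(x):=\int_\R W_h(\xi)\Big(1+\frac{|\xi-x|}h\Big)^{-n-2}\frac{d\xi}h .$$
The next lemma takes the place of \cite[Lemma~4.6]{Bou1}.

\begin{lem}\label{inside}
Let $0<h\le1$ and $z=x+iy$ with $h/2\le y\le nh$. Then
$$h^k|f^{(k)}(z)|\le Ce^{-ch/t(z)}\,T_h(x)\qquad(0\le k\le n).$$
\end{lem}

\begin{proof}
Let $|w-z|\le y/2$, let $P_w$ be the Poisson kernel of the half-plane, and
put $\omega(\xi)=1+|\xi-x|/h$. Then
$P_w(\xi)\asymp h|\xi-z|^{-2}\asymp h^{-1}\omega(\xi)^{-2}$. On $\R$ we have
$$\log|f|=\log(W_h\omega^{-n})+n\log\omega-\tfrac s2\log^+(h/d).$$
Integrate against $P_w$ and apply Jensen's inequality to the first term.
This gives
$$\log|f(w)|\le\log T_h(x)+C-\frac s2\int_\R\log^+(h/d)\,P_w\,d\xi .$$
On the other hand, $\log(e\rho/d)\le\log^+(h/d)+2(\rho/h)^{1/2}$ and
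$\rho\ge|\xi-z|$. So \eqref{deft} yields
$$\frac h{t(z)}\le C\int_\R\log^+(h/d)\,P_w\,d\xi+C .$$
Hence $|f(w)|\le Ce^{-ch/t(z)}T_h(x)$, and Cauchy's estimates finish the
proof.
\end{proof}

\begin{lem}\label{improved}
For each $L\ge1$, the sequence
$$\beta_j:=2^{js}\|T_{2^{-j}}\one_{\{t\le L2^{-j}\}}\|_p$$
is slow.
\end{lem}

\begin{proof}
For $j\in\Z$ put $b_j=2^{js}\|f\one_{\{t\le2^{-j}\}}\|_p$. Note that
$b_j\le2^{js}\|f\|_p$. Let $h=2^{-j}$, $j\ge0$.

If $t(x)\le Lh$ and $|\xi-x|\le2^kh$ with $k\ge0$, then Lemma~\ref{scale}
gives $t(\xi)\le2^{k+k_0}h$, where the integer $k_0\ge0$ depends only on $L$.
Split the kernel of $T_h$ into the parts $|\xi-x|\le h$ (for $k=0$) and
$2^{k-1}h<|\xi-x|\le2^kh$ (for $k\ge1$). Their $L^1$ norms are
$O(2^{-k(n+1)})$. Since $W_h\le W_h\one_{\{d\le h\}}+|f|$ and $n>s$, Young's
inequality gives
\begin{equation}\label{beta}
\beta_j\le Cr_j'+C_L\sum_{k\ge0}2^{-k}b_{j-k}.
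\end{equation}
So it suffices to prove that $(b_j)_{j\ge0}$ is slow. For this we take $L=1$.

Consider the radial difference
$$\Delta_hf(x)=\sum_{k=0}^n(-1)^k\binom nkf(x+ikh).$$
Upward translation is an $L^p$ contraction on analytic polynomials. With
Bernstein's inequality this gives
$\|\Delta_h(V_k*f)\|_p\le C\min(1,2^kh)^n\|V_k*f\|_p$. As $0<s<n$, it follows
that
\begin{equation}\label{diff}
2^{js}\|\Delta_{2^{-j}}f\|_p\longrightarrow0\qquad(j\to\infty).
\end{equation}
Let $l\ge1$ be an integer, and suppose that $t(x)\le2^{-l}h$ and $d(x)>4nh$.
By Lemma~\ref{scale}(2), $t(x+ikh)\le C2^{-l}h$ for $1\le k\le n$. So
Lemma~\ref{inside} gives
$$|f(x)|\le|\Delta_hf(x)|+Ce^{-c2^l}T_h(x),$$
with $C,c$ independent of $l$. On the set $\{d\le4nh\}$ we use
Lemma~\ref{hardy} instead. By \eqref{beta} and \eqref{diff}, we obtain
$$b_{j+l}\le r''_j+C2^{ls}e^{-c2^l}\sum_{k\ge0}2^{-k}b_{j-k}\qquad(j\ge0),$$
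where $(r''_j)$ is a slow sequence that depends on $l$. Fix $l$ so that the
coefficient of the sum is at most $1/4$. The finite numbers
$b^*_j=\sup_{k\le j}b_k$ then satisfy
$$b_j^*\le b_l^*+\max_{0\le k\le j}r_k''+\tfrac12b_j^* .$$
Thus $\lambda=\limsup_jj^{-\kappa}b_j$ is finite. The inequality for
$b_{j+l}$ now gives $\lambda\le\lambda/2$, so $\lambda=0$.
\end{proof}

\subsection{Conclusion}

Let $z=x+iy$ with $x\notin E$ and $0<y\le1$. Then $t(z)\le d(z)<5$. Let $h$
be the smallest of the numbers $2^{-j}$, $j\ge0$, such that
$h\ge\max(y,t(z)/5)$. We have $t(z)\le5h$, and by Lemma~\ref{scale},
$t(x)\le Lh$ with a fixed $L$.

If $y\ge h/2$, Lemma~\ref{inside} gives
$$J(z)\le Ch^{-n}T_h(x)\sum_{k<n}\Big(\frac h{t(z)}\Big)^{n-k}e^{-ch/t(z)}
\le Ch^{-n}T_h(x).$$
If $y<h/2$, then $t(z)\asymp h$ by the choice of $h$. Taylor's formula at
$x+ih$ and Lemma~\ref{inside} give, for $k<n$,
$$h^k|f^{(k)}(z)|\le CT_h(x)+Ch^{n-1}\int_y^h|f^{(n)}(x+iv)|\,dv .$$
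In both cases, for $0<\eta\le1$,
\begin{multline*}
t(z)^\eta J(z)\le C\int_y^1|f^{(n)}(x+iv)|\,\frac{dv}v\\
+C\sum_{j\ge0,\ 2^{-j}\ge y}2^{j(n-\eta)}\,T_{2^{-j}}(x)\,
\one_{\{t\le L2^{-j}\}}(x),
\end{multline*}
with $C$ independent of $\eta$. Since $n>s$, the inequalities of Minkowski
and Hardy show that the first term is in $Y$, with norm at most $C[f^{(n)}]$.
For $2^{-k-1}<y\le2^{-k}$, the $L^p$ norm in $x$ of the second term,
multiplied by $y^{n-s}$, is at most
$$C\sum_{0\le j\le k}2^{-(k-j)(n-s)}\,2^{-\eta j}\beta_j .$$
Therefore $t^\eta J\in Y$ and
$$[t^\eta J]\le C[f^{(n)}]+C\|(2^{-\eta j}\beta_j)\|_{\ell^q}.$$
Theorem~\ref{key} follows from Lemma~\ref{improved} and \eqref{abel}.\qed

\section{Proof of Theorem \ref{counter}}

We keep the half-plane variable, and equip $B^0_{\infty,1}$ with the
equivalent submultiplicative norm
$$\|\varphi\|:=\|\varphi\|_\infty+\int_0^1M_\varphi(y)\,dy,\qquad
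M_\varphi(y):=\sup_x|\varphi'(x+iy)| .$$
By the maximum principle, $M_\varphi$ is nonincreasing. Among $S$ disjoint
ranges of heights, a function of norm at most $1$ must vary by $O(1/S)$ in
one of them. We shall make $g$ small on nets of points at many different
heights. This will force its multiples to be small on whole horizontal
segments. For $f$ we shall use only one height in each generation.

\subsection{The factors}

\begin{lem}\label{factor}
There are absolute constants $A\ge2$ and $\varepsilon_0\in(0,\frac12]$ with
the following property. Let $0<\varepsilon\le\varepsilon_0$ and
$0<\Delta\le1$, and let $\Lambda$ be a nonempty periodic $\Delta$-separated
subset of $\R$. Then there is a function $G$, analytic on the closed disk,
such that
\begin{enumerate}
\item $\varepsilon/2\le|G|\le2$, $\|G\|\le A$ and $\|G-1\|\le A$;
\item $|G(z)|\le A\varepsilon$ if $\dist(z,\Lambda)\le\varepsilon^3\Delta$;
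\item $\|\log|G|\|_1\le A\varepsilon$;
\item $|G(z)-1|+|G'(z)|\le A\Delta\dist(z,\Lambda)^{-3}$ for $0\le y\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=\varepsilon^2\Delta$ and
$$\psi(z)=\Big(\frac{1-e^{-a}}{1-e^{-a}e^{iz}}\Big)^2,\qquad
G(z)=1-(1-\varepsilon)\sum_{\lambda\in\Lambda/2\pi\Z}\psi(z-\lambda).$$
We have $\psi(0)=1$ and $|\psi|\le1$. For $|x|\le\pi$ and $0\le y\le1$,
$$|\psi(z)|\le\frac{Ca^2}{(|x|+y+a)^2},\qquad
|\psi'(z)|\le\frac{Ca^2}{(|x|+y+a)^3}.$$
At any point of the strip, the terms other than that of a nearest $\lambda$
have total modulus at most $C(a/\Delta)^2$. This is at most $\varepsilon/2$
if $\varepsilon_0$ is small. Hence $|G-1|\le1-\varepsilon/2$ on $\R$, and so
everywhere. Also
$$M_G(y)\le\frac{Ca^2}{(y+a)^3}+\sum_{k\ge1}\frac{Ca^2}{(y+k\Delta)^3},$$
and the integral of the right side is bounded. This proves (1). If
$|z-\lambda|\le\varepsilon a$, then $|\psi(z-\lambda)-1|\le C\varepsilon$,
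which gives (2). There are at most $2\pi/\Delta$ terms in the sum. This gives
(4), and also $\|G-1\|_1\le Ca/\Delta=C\varepsilon^2$. Now (3) follows from
$|\log|G||\le2|G-1|/\varepsilon$.
\end{proof}

\subsection{The construction}

At stage $j$ we have positive numbers $\ell_j$ and $\gamma_j$, functions
$f_j$ and $g_j$ that are analytic and zero-free on the closed disk, a compact
set $K_j\subset\T$, and a positive integer-valued function $S_j$ on $K_j$.
For $j\ge1$, the set $K_j$ is a finite union of disjoint closed arcs of
length $2\ell_j$, the function $S_j$ is constant on each arc, and
\begin{equation}\label{hyp}
|f_j|\le\gamma_j/A,\qquad|g_j|\le\gamma_j(2A)^{-S_j}\qquad\text{on }K_j .
\end{equation}
We write $N_j=\max S_j$. At stage $0$ we take $K_0=\T$, regarded as a single
arc, with $\ell_0=\gamma_0=1$ and $f_0=g_0=1$. We let $S_0$ be a constant
$N_0>6e(A+3)$.

Suppose that stage $j$ is given. Put $N=N_j$, $\gamma_{j+1}=\gamma_j/(2N)$
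and $n_0=1$. For $k=1,\dots,N$ in turn, set
$$\sigma_k=6N^{2n_{k-1}},$$
choose $\varepsilon_k\le\varepsilon_0$, the reciprocal of an integer, so that
\begin{equation}\label{eps}
2^NA\varepsilon_k\big(1+\|f_j\|_\infty+\|g_j\|_\infty\big)
\le\gamma_{j+1}(2A)^{-\sigma_k},
\end{equation}
and set $n_k=n_{k-1}\varepsilon_k^{-3}$.

With these numbers fixed, let $\nu$ be a large integer. Put
$\ell=\ell_{j+1}=2\pi/(\nu n_N)$ and $\Delta_k=n_k\ell$ for $0\le k\le N$. We
require $\Delta_N\le\ell_j/2$. For $1\le k\le N$ let
$$\Lambda_k=\{\lambda\in\Delta_k\Z:\
[\lambda-\ell,\lambda+\ell]\subset K_j,\ S_j(\lambda)\ge k\}.$$
These sets are nonempty and periodic, and they decrease with $k$. Put
$\Lambda_{N+1}=\emptyset$. Let $G_k$ be the function of Lemma~\ref{factor}
for $\varepsilon_k,\Delta_k,\Lambda_k$. Define
\begin{gather*}
f_{j+1}=f_jG_1,\qquad g_{j+1}=g_jG_1\cdots G_N,\\
K_{j+1}=\Lambda_1+[-\ell,\ell],\qquad
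Z_{j+1}=\bigcup_{k=1}^N(\Lambda_k+i\Delta_{k-1}).
\end{gather*}
On the arc centred at $\lambda\in\Lambda_k\setminus\Lambda_{k+1}$ put
$S_{j+1}=\sigma_k$.

Since $\varepsilon_k^3\Delta_k=\Delta_{k-1}\ge\ell$, Lemma~\ref{factor} and
\eqref{eps} give \eqref{hyp} at stage $j+1$. They also give
\begin{equation}\label{onZ}
|g_{j+1}|\le\gamma_{j+1}\ \text{ on }Z_{j+1},\qquad
\sum_{k=1}^N\|\log|G_k|\|_1\le\gamma_{j+1}.
\end{equation}

It remains to choose $\nu$. Let $H_k=\{x\in K_j:S_j(x)\ge k\}$. By
Lemma~\ref{factor}(4), as $\nu\to\infty$ the functions $G_k-1$ and $G_k'$ tend
to $0$ uniformly in the strip $0\le y\le1$ outside any neighbourhood of $H_k$.
Let $w$ be a fixed function analytic on the closed disk. Then
$\int_0^1\sup_x|w'(G_k-1)|\,dy\to0$ by dominated convergence, and therefore
$$\limsup_{\nu\to\infty}\|w(G_k-1)\|\le A\max_{H_k}|w| .$$
Let $j\ge1$. By \eqref{hyp}, $\limsup_\nu\|f_{j+1}-f_j\|\le\gamma_j$. Writing
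$g_{j+1}-g_j=\sum_kg_j(G_k-1)G_1\cdots G_{k-1}$, we also get
$$\limsup_{\nu\to\infty}\|g_{j+1}-g_j\|
\le\sum_{k=1}^NA^k\gamma_j(2A)^{-k}\le\gamma_j .$$
So we can fix $\nu$ such that
\begin{gather}
\|f_{j+1}-f_j\|\le2\gamma_j,\qquad\|g_{j+1}-g_j\|\le2\gamma_j,\label{incr}\\
\Big|\frac{f_{j+1}}{f_j}-1\Big|+\Big|\frac{g_{j+1}}{g_j}-1\Big|\le\gamma_j
\quad\text{on }\{x\in\R:\dist(x,K_j)\ge\gamma_j\}.\label{far}
\end{gather}
For $j=0$ we ask only that $\Delta_N\le1/2$. Note that $\|f_1\|\le A$.

We have $\gamma_{j+1}\le\gamma_j/2$ and $\sum_{j\ge1}\gamma_j\le1$. By
\eqref{incr}, $f_j\to f$ and $g_j\to g$ in $B^0_{\infty,1}$. By \eqref{onZ},
$\log|f_j|$ and $\log|g_j|$ converge in $L^1$, so $f$ and $g$ are outer. The
same estimates give
\begin{equation}\label{limit}
\|f\|\le A+2,\qquad|\hat f(0)|\ge1/e,\qquad
|g|\le5\gamma_{j+1}\ \text{ on }Z_{j+1}.
\end{equation}
The sets $K_j$ decrease. By \eqref{hyp}, $f$ and $g$ vanish on
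$E=\bigcap_jK_j$. If $x\notin E$, then \eqref{far} applies at $x$ for all
large $j$, so $f(x)g(x)\ne0$. Thus both functions have zero set $E$.

\subsection{Conclusion}

Let $\|\varphi\|\le1$. We say that $\varphi$ is \emph{small at stage $j$} if,
for each arc $Q$ of $K_j$, there is $y\in(0,\ell_j/2]$ such that
$|\varphi|\le6/S_j(Q)$ on $Q+iy$.

\begin{lem}\label{descent}
Let $\|\varphi\|\le1$ and $j\ge0$.
\begin{enumerate}
\item If $|\varphi|\le1/N_j$ on $Z_{j+1}$, then $\varphi$ is small at
stage $j$.
\item If $\varphi$ is small at stage $j+1$, then $|\varphi|\le1/N_j$ on
$Z_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the notation of the step from $j$ to $j+1$.

(1) Let $Q$ be an arc of $K_j$ and $S=S_j(Q)$. There is $k$ with $1\le k\le S$
and
$$\int_{\Delta_{k-1}}^{\Delta_k}M_\varphi(y)\,dy\le\frac1S .$$
Since $\Delta_{k-1}\le\Delta_k/2$, this implies
$\Delta_kM_\varphi(\Delta_k)\le2/S$. Every $x\in Q$ is within $2\Delta_k$ of
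some $\lambda\in\Lambda_k$, because $|Q|\ge4\Delta_N$. Integrate $\varphi'$
vertically from $\lambda+i\Delta_{k-1}\in Z_{j+1}$ to $\lambda+i\Delta_k$, and
then horizontally to $x+i\Delta_k$. We obtain
$$|\varphi(x+i\Delta_k)|\le\frac1N+\frac1S+\frac4S\le\frac6S .$$

(2) Let $\lambda\in\Lambda_k$ and $Q=[\lambda-\ell,\lambda+\ell]$. Then
$S_{j+1}(Q)\ge\sigma_k$, so $|\varphi|\le N^{-2n_{k-1}}$ on $Q+iy$ for some
$y\le\ell/2$. In the half-plane above height $y$, the harmonic measure of this
segment at $\lambda+i\Delta_{k-1}$ is at least
$$\frac2\pi\arctan\frac1{n_{k-1}}\ge\frac1{2n_{k-1}} .$$
Since $|\varphi|\le1$, the two-constants theorem gives
$|\varphi(\lambda+i\Delta_{k-1})|\le1/N$.
\end{proof}

Let $P$ be a polynomial in the variable of the disk with $\|Pg\|\le1$, and put
$\varphi=Pg$. By \eqref{limit}, $N_j|\varphi|\le\frac52\|P\|_\infty\gamma_j$
on $Z_{j+1}$. So Lemma~\ref{descent}(1) shows that $\varphi$ is small at every
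sufficiently late stage. By the two parts of the lemma, smallness at stage
$j+1$ implies smallness at stage $j$. Hence $\varphi$ is small at stage $0$,
and the maximum principle gives $|\hat\varphi(0)|\le6/N_0$.

By homogeneity and the density of the polynomials,
$$|\hat\varphi(0)|\le\frac6{N_0}\|\varphi\|$$
for every $\varphi$ in the closed ideal generated by $g$. By \eqref{limit} and
the choice of $N_0$, the function $f$ violates this inequality. This proves
Theorem~\ref{counter}.\qed

\end{document}
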